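\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\FF{\mathbb{F}}
\def\KK{\mathbb{K}}
\def\DD{\mathbb{D}}
\def\HH{\mathbb{H}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{Clm}{Claim}
\newtheorem{Rem}[Thm]{Remark}

\title{Noncommutative rank and the optimal constant\\ for sums of linear transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the smallest possible size of the sumset
\[
L(A):=L_1A+L_2A+\cdots+L_kA,
\]
where $L_1,\ldots,L_k$ are fixed $d\times d$ integer matrices and $A\subseteq\ZZ^d$ is a large finite set. We prove that, for every irreducible and coprime family, the minimum of $|L(A)|/|A|$ converges to the infimum of $\vol L(\Omega)/\vol\Omega$ over compact sets $\Omega\subseteq\RR^d$. Conlon and Lim proved this for families that commute after a change of basis in the target. We assume no commutativity, and all the matrices may be singular. The main tool is a K\H{o}nig-type theorem which certifies full noncommutative rank by a perfect matching between two flags. We obtain it by iterating the weighted duality behind the algebraic Hungarian method of Hirai, Iwamasa, Oki, and Soma. As applications, we find the exact constants for sums of quaternionic dilates and for the $3\times3$ skew-symmetric matrices.
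\end{abstract}

\noindent Keywords: Sumsets, sums of linear transformations, Brunn--Minkowski inequality, nc-rank, Dieudonn\'e determinant, Hungarian method.

\medskip
\noindent MSC classifications: 11B30, 52A40, 90C27

\section{Introduction}

The search for discrete versions of the Brunn--Minkowski inequality has been a part of additive combinatorics since the work of Freiman. A basic instance is the theorem of Bukh~\cite{Bukh} on sums of dilates. For coprime integers $\lambda_1,\ldots,\lambda_k$ and a finite set $A\subseteq\ZZ$, the set $\lambda_1\cdot A+\cdots+\lambda_k\cdot A$ has at least $(\sum_i|\lambda_i|-o(1))|A|$ elements. Intervals show that the constant is exact.

Bukh asked what happens when the integers are replaced by a family $L=(L_1,\ldots,L_k)$ of $d\times d$ integer matrices, that is, for the sumset
\begin{equation}\label{eqn:L(A)}
L(A):=\{L_1a_1+\cdots+L_ka_k\mid a_1,\ldots,a_k\in A\}\qquad(A\subseteq\ZZ^d).
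\end{equation}
Conlon and Lim~\cite{CL1} identified the two natural hypotheses. The family should be \emph{irreducible}, so that the problem does not restrict to a subspace. It should also be \emph{coprime}, so that a change of lattices cannot decrease the determinants. In their formulation, Bukh's conjecture says that
\begin{equation}\label{eqn:Bukh}
|L(A)|\geq c(L)|A|-o(|A|),\qquad c(L):=\Big(\sum_{i=1}^k|\det L_i|^{1/d}\Big)^d.
\end{equation}
They proved it for $k=2$, and Lopez Bruch, Jing, and Mudgal~\cite{LJM} obtained further cases. Recently Yan~\cite{Yan1,Yan2} proved it for all $k$, together with the stronger error term conjectured in~\cite{CL1}.

However, $c(L)$ is often not the true constant. It is $4$ for $A+(1+\sqrt2)\cdot A$, where the true constant is $2+2\sqrt2$. It is $0$ whenever all the $L_i$ are singular. The problem of finding the \emph{optimal} constant was taken up by Krachun and Petrov~\cite{KP1,KP2}, who solved it for $A+\lambda\cdot A$ with $\lambda$ an algebraic integer. Conlon and Lim~\cite{CL2} then solved it for all \emph{pre-commuting} families, those for which $PL_1,\ldots,PL_k$ commute for some nonsingular $P$. In these cases the answer is that of the continuous problem:
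\begin{equation}\label{eqn:H}
H(L):=\inf\Big\{\frac{\vol L(\Omega)}{\vol\Omega}\ \Big|\ \Omega\subseteq\RR^d\mbox{ compact},\ \vol\Omega>0\Big\}.
\end{equation}
To our knowledge, the optimal constant of a family that is not pre-commuting has been known only when (\ref{eqn:Bukh}) happens to be tight.

We solve the problem for all irreducible and coprime families:
\begin{equation}\label{eqn:intro}
\lim_{n\to\infty}\ \min_{A\subseteq\ZZ^d,\ |A|=n}\frac{|L(A)|}{n}=H(L).
\end{equation}
The difficulty is that a set of integer points has more freedom than a subset of $\RR^d$. It can take a different shape in each residue class, and the matrices mix these classes. For commuting matrices, Conlon and Lim control this effect by compressing $A$ along suitable flags of lattices. A noncommuting family has in general no invariant flag modulo $p$, and every linear combination of its members may be singular.

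The missing flags come from combinatorial optimization. Hirai, Iwamasa, Oki, and Soma~\cite{HIOS}, extending~\cite{Hirai,HiraiIkeda}, studied the degree of the Dieudonn\'e determinant of a weighted symbolic matrix $\sum_iL_it^{w_i}x_i$. They showed that its dual problem is an optimization over \emph{pairs of flags}. A feasible pair is optimal when the associated leading term has full noncommutative rank (nc-rank). Their algebraic Hungarian method improves the pair until this happens. We apply this duality repeatedly, each time to the leading term produced by the previous round, until only a perfect matching is left.

Section~\ref{sec:prelim} collects the facts on nc-rank and sumsets that we need. There we observe that a family is coprime exactly when it has full nc-rank modulo every prime.

Section~\ref{sec:main} contains the main results. Theorem~\ref{thm:main} is (\ref{eqn:intro}), stated for rational families that need not be coprime. Theorem~\ref{thm:flag} says that a family over any field has full nc-rank if and only if it admits a perfect matching between two complete flags. Compression along these flags yields an exact inequality with constant $H(L)$ for a slightly thickened sumset. We then show that a set with small $L(A)$ has enough additive structure for the thickening to be removed.

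Section~\ref{sec:app} evaluates the constant in two noncommuting situations. For example, in the real quaternions the optimal constant for $A+(1+\sqrt2)\mathbf{i}\cdot A+\mathbf{j}\cdot A$ is $(5+4\sqrt2)^4\approx12898$, while $c(L)=6561$. For the three basic $3\times3$ skew-symmetric matrices it is $8$, while $c(L)=0$.

\paragraph{Related work and literature.}
The overall plan is due to Krachun and Petrov~\cite{KP2}: prove a continuous inequality, prove a structure theorem, and pass from discrete to continuous sets. Conlon and Lim~\cite{CL2} added the \emph{lattice density} of a set relative to a flag. The compression in Section~\ref{subsec:compression} is a finite version of this notion, and is also known as the lex game~\cite{FRR}. What is new is that suitable flags exist for every coprime family.

The easy direction of Theorem~\ref{thm:flag} is the leading-index argument that turns monotone expanders into dimension expanders~\cite{DvirShpilka}. Iterated gradings that unfold a quiver representation onto a tree appear in torus localization on quiver moduli~\cite{Weist}. Friedman~\cite{Friedman} uses coverings in a related way for sheaves on graphs. The filtration in Section~\ref{subsub:entropy} is a Harder--Narasimhan filtration, constructed by the usual submodularity argument; see e.g., \cite{IOS}. Section~\ref{subsec:proof} combines ideas from arithmetic regularity~\cite{Green,Shao} and almost periodicity~\cite{CrootSisask}. We prove the statements needed there directly, since our matrices may be singular.

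\paragraph{Notation.}
Let $[n]:=\{1,\ldots,n\}$, and let $e_1,\ldots,e_d$ be the unit vectors. We write $U\leqslant V$ for a subspace or a subgroup. The $m$-fold sumset of $A$ is $mA$, and its dilate by $m$ is $m\cdot A$. We use (\ref{eqn:L(A)}) for subsets of any space on which $L$ acts, so $L(U)$ is a subspace if $U$ is. We also put $L_{\hat\jmath}(A):=\sum_{i\neq j}L_iA$.

A family $L$ of rational matrices, not all zero, is \emph{irreducible} if $\dim L(U)>\dim U$ for every $U\leqslant\QQ^d$ with $0<\dim U<d$. A family of integer matrices is \emph{coprime} if $|\det P\det Q|\geq1$ for all $P,Q\in GL_d(\QQ)$ such that every $PL_iQ$ is an integer matrix. These agree with the definitions in~\cite{CL1}.

We write $x\lesssim y$ or $x=O(y)$ if $x\leq Cy$ for a constant $C$ depending only on $L$. For sets, $A\prec B$ means that $A$ is covered by $O(1)$ translates of $B$. Further dependence of the constants is indicated when it occurs. Shannon entropy, with the natural logarithm, is denoted by $\Ent$.

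\section{Noncommutative rank and sumsets}\label{sec:prelim}

\subsection{Noncommutative rank}
A family $L$ of $d\times d$ matrices over a field $\KK$ is \emph{nc-nonsingular} if $\sum_iL_ix_i$ is invertible over the free skew field in the variables $x_i$. We use this notion only through the following characterization.

\begin{Thm}[\cite{FR,IQS}]\label{thm:FR}
The following conditions are equivalent:
\begin{itemize}
\item[{\rm(a)}] $L$ is nc-nonsingular.
\item[{\rm(b)}] $\dim L(U)\geq\dim U$ for every $U\leqslant\KK^d$.
\item[{\rm(c)}] For some $m$, the polynomial $\det\sum_iL_i\otimes T_i$ is nonzero, where the $T_i$ are $m\times m$ matrices whose entries are distinct commuting variables.
\end{itemize}
\end{Thm}
An irreducible family satisfies (b) over $\QQ$. For $U=\QQ^d$ and $d\geq2$, this follows by considering a hyperplane in $U$.

\subsection{Degree of the Dieudonn\'e determinant and coprimality}
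In the duality theorem for the degree of the Dieudonn\'e determinant~\cite{Hirai,HIOS}, one multiplies the coefficient matrices from both sides so that all entries have degree at most $0$, and optimizes the degrees of the multipliers. Replacing ``degree at most $0$'' by ``integer'' gives the following problem:
\begin{eqnarray*}
\mbox{(D)}\quad{\rm Min.}&&|\det P\det Q|\\
{\rm s.t.}&&PL_iQ\in\ZZ^{d\times d}\quad(i\in[k]),\\
&&P,Q\in GL_d(\QQ).
\end{eqnarray*}
Let $D(L)$ denote its optimal value. An integer family is coprime if and only if $D(L)=1$. The optimality criterion of~\cite{Hirai} has the following arithmetic form.

\begin{Lem}\label{lem:coprime}
\begin{itemize}
\item[{\rm(1)}] If $L$ is nc-nonsingular over $\QQ$, then {\rm(D)} has an optimal solution.
\item[{\rm(2)}] An integer family is coprime if and only if it is nc-nonsingular over $\FF_p$ for every prime $p$. In this case $L(\ZZ^d)=\ZZ^d$.
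\end{itemize}
\end{Lem}
\begin{proof}
Let $f:=\det\sum_iL_i\otimes T_i$ be as in Theorem~\ref{thm:FR}~(c). If $P,Q$ is feasible, then $(\det P\det Q)^mf$ has integer coefficients.

(1). Choose $m$ with $f\neq0$, and let $\gamma$ be a nonzero coefficient of $f$. Then $|\gamma||\det P\det Q|^m$ is a positive integer for every feasible pair. Feasible pairs exist, so the minimum is attained.

(2). Suppose that $L$ is nc-nonsingular over $\FF_p$. For some $m$, the polynomial $f$ has a coefficient prime to $p$. Hence $p$ does not divide the denominator of $\det P\det Q$. If this holds for all $p$, then $\det P\det Q$ is a nonzero integer.

Conversely, suppose that $\dim L(U)<\dim U$ for some $U\leqslant\FF_p^d$. Let the columns of $Q$ and of $P^{-1}$ be bases of the preimages in $\ZZ^d$ of $U$ and of $L(U)$, respectively. Then $P,Q$ is feasible, and $|\det P\det Q|=p^{\dim L(U)-\dim U}<1$.

Finally, for a coprime family the subgroup $L(\ZZ^d)$ maps onto $\FF_p^d$ for every $p$, and therefore equals $\ZZ^d$.
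\end{proof}

\subsection{Additive combinatorics}
The following standard results can be found in~\cite{TV}.

\begin{Thm}\label{thm:tools}
Let $A,B$ be finite nonempty subsets of a vector space over $\QQ$, and let $K\geq1$. Below, $C$ depends only on $K$.
\begin{itemize}
\item[{\rm(1)}] {\rm(Pl\"unnecke--Ruzsa)} If $|A+A|\leq K|A|$, then $|mA-m'A|\leq K^{m+m'}|A|$.
\item[{\rm(2)}] {\rm(Ruzsa covering)} If $|B+A|\leq K|A|$, then $B$ is covered by at most $K$ translates of $A-A$.
\item[{\rm(3)}] {\rm(Balog--Szemer\'edi--Gowers)} If $a_1+a_2=a_3+a_4$ has at least $|A|^3/K$ solutions in $A$, then some $A_0\subseteq A$ satisfies $|A|\leq C|A_0|$ and $|A_0+A_0|\leq C|A_0|$.
\item[{\rm(4)}] {\rm(Freiman)} If $|A+A|\leq K|A|$, then $A$ lies in a proper generalized arithmetic progression of dimension at most $C$ and size at most $C|A|$.
\end{itemize}
\end{Thm}

We also use the inequality of Kaimanovich and Vershik~\cite{KV}. For independent, finitely supported random variables $X,Y,Z$ in an abelian group,
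\begin{equation}\label{eqn:KV}
\Ent(X+Y+Z)-\Ent(X+Y)\leq\Ent(X+Z)-\Ent(X).
\end{equation}

\begin{Lem}\label{lem:fiber}
Let $\Lambda$ be a homomorphism of abelian groups, and let $B,C$ be finite nonempty subsets of its domain. Then
\[
|\Lambda(B)|\,\max_z|C\cap\Lambda^{-1}(z)|\leq|B+C|,\qquad|\Lambda(B)|\leq\frac{|B+C|}{|C|}\,|\Lambda(C)|.
\]
\end{Lem}
\begin{proof}
Choose one preimage in $B$ for each element of $\Lambda(B)$, and add these to the elements of a largest fiber of $C$. All the sums are distinct. A largest fiber has at least $|C|/|\Lambda(C)|$ elements.
\end{proof}

\section{Minimum sizes of sums of linear transformations}\label{sec:main}

\subsection{Main theorem}
The optimal constant is the product of the optimal values of two problems, one over lattices and one over the reals.

\begin{Thm}\label{thm:main}
Let $L$ be an irreducible family of rational $d\times d$ matrices. Then
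\[
\lim_{n\to\infty}\ \min_{A\subseteq\ZZ^d,\ |A|=n}\frac{|L(A)|}{n}=D(L)H(L).
\]
In particular, if $L$ is an irreducible and coprime integer family, then $|L(A)|\geq H(L)|A|-o(|A|)$ for all finite $A\subseteq\ZZ^d$, and $H(L)$ cannot be replaced by a larger constant.
\end{Thm}

By clearing denominators, we may equally take the minimum over $A\subseteq\QQ^d$. Let $P,Q$ be optimal in (D). The family $L':=(PL_iQ)_i$ is irreducible and coprime. It satisfies $|L'(Q^{-1}A)|=|L(A)|$ and $H(L')=D(L)H(L)$. Thus it suffices to treat coprime integer families.

The lower bound is proved in Section~\ref{subsec:proof}. The upper bound is immediate, and we check it now. Fix a compact set $\Omega$ of positive volume and $\eps>0$. Given a large $n$, define $N\geq1/\eps$ by $N^d\vol\Omega=n$. The unit cubes centered at the integer points of $N\cdot(\Omega+[-\eps,\eps]^d)$ cover $N\cdot\Omega$. Hence we can choose a set $A$ of $n$ such points. The unit cubes centered at the points of $L(A)$ lie in the dilate by $N$ of an $O(\eps)$-neighborhood of $L(\Omega)$. Since $L(\Omega)$ is compact, the volume of this neighborhood tends to $\vol L(\Omega)$ as $\eps\to0$. Therefore the upper limit in Theorem~\ref{thm:main} is at most $H(L)$.

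\subsection{Matchings between flags}

\subsubsection{Duality theorem}
Condition (b) of Theorem~\ref{thm:FR} is the analogue of Hall's condition. The next theorem supplies the corresponding perfect matching. It needs neither a blow-up nor a field extension.

\begin{Thm}\label{thm:flag}
A family $L$ of $d\times d$ matrices over a field $\KK$ is nc-nonsingular if and only if there are complete flags $\{V_j\}$, $\{V'_j\}$ in $\KK^d$, a permutation $\sigma$ of $[d]$, and a map $\kappa:[d]\to[k]$ such that, for every $j$,
\begin{equation}\label{eqn:matching}
L_{\kappa(j)}V_j\leqslant V'_{\sigma(j)},\qquad L_{\kappa(j)}V_{j-1}\leqslant V'_{\sigma(j)-1},\qquad L_{\kappa(j)}V_j\not\leqslant V'_{\sigma(j)-1}.
\end{equation}
\end{Thm}

Sufficiency is seen as follows. A subspace $U$ meets $V_j\setminus V_{j-1}$ for exactly $\dim U$ indices $j$. For each of them, (\ref{eqn:matching}) shows that $L(U)$ meets $V'_{\sigma(j)}\setminus V'_{\sigma(j)-1}$. Hence $\dim L(U)\geq\dim U$. Necessity is proved in Section~\ref{subsub:flagproof}.\subsubsection{The Hungarian step}
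A \emph{network} consists of the following data:
\begin{itemize}
\item A finite bipartite multigraph, whose vertices are called sources and targets.
\item Nonzero $\KK$-vector spaces $W_a$ at the sources and $W'_b$ at the targets, with $\sum_a\dim W_a=\sum_b\dim W'_b=d$.
\item A linear map $L_e:W_a\to W'_b$ for each edge $e$ from $a$ to $b$.
\end{itemize}
A pair of families $U=(U_a\leqslant W_a)_a$ and $U'=(U'_b\leqslant W'_b)_b$ is \emph{closed} if $L_eU_a\leqslant U'_b$ for each edge $e$ from $a$ to $b$. We write $\dim U:=\sum_a\dim U_a$, and similarly for $U'$. The network is \emph{nc-nonsingular} if $\dim U\leq\dim U'$ for all closed pairs.

Give each edge a weight $w_e\in\{0,1\}$. A \emph{filtration} of a space is an increasing sequence of subspaces, indexed by $s\in\ZZ$, which is zero for small $s$ and is the whole space for large $s$. The flag form of the dual problem in~\cite{HIOS}, written for a network, is
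\begin{eqnarray*}
\mbox{(F)}\quad{\rm Min.}&&\sum_{s\in\ZZ}\Big(\sum_b\dim F'_{b,s}-\sum_a\dim F_{a,s}\Big)\\
{\rm s.t.}&&L_eF_{a,s}\leqslant F'_{b,s+w_e}\quad(s\in\ZZ,\ e\mbox{ an edge from $a$ to $b$}),\\
&&(F_{a,s})_s,\ (F'_{b,s})_s:\mbox{ filtrations of $W_a$, $W'_b$}.
\end{eqnarray*}
A feasible solution has a \emph{leading network}. Its vertices are the pairs $(a,s)$ and $(b,s)$ for which $F_{a,s}/F_{a,s-1}$, respectively $F'_{b,s}/F'_{b,s-1}$, is nonzero. They carry these quotients. Each edge $e$ from $a$ to $b$ induces an edge from $(a,s)$ to $(b,s+w_e)$ whenever both vertices exist.

The following lemma is the principle of the algorithm in~\cite{HIOS}. We include the proof in this notation.

\begin{Lem}\label{lem:Hungarian}
If a network is nc-nonsingular, then {\rm(F)} has a feasible solution whose leading network is nc-nonsingular.
\end{Lem}
\begin{proof}
The filtrations that jump from zero to the whole space at $s=0$ are feasible. For any feasible solution, the pair $(F_{a,s})_a$, $(F'_{b,s+1})_b$ is closed. Thus the objective value is at least $\sum_s\sum_b(\dim F'_{b,s}-\dim F'_{b,s+1})=-d$. It is an integer, so an optimal solution exists.

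Suppose that the leading network of an optimal solution has a closed pair with $\dim U>\dim U'$. For all $a,s$, replace $F_{a,s}$ by the preimage of $U_{(a,s+1)}$ in $F_{a,s+1}$, and do the same with $F'$ and $U'$. Here a missing vertex contributes the zero subspace. The new sequences are filtrations, and they are feasible because the pair is closed. The objective value decreases by $\dim U-\dim U'$, which is a contradiction.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:flag}}\label{subsub:flagproof}
Consider two flags $0=V_0<\cdots<V_r=\KK^d$ and $0=V'_0<\cdots<V'_{r'}=\KK^d$, not necessarily complete. Call $(a,b,i)$ a \emph{corner} if
\[
L_iV_a\leqslant V'_b,\qquad L_iV_{a-1}\leqslant V'_{b-1}.
\]
A corner induces a map from $W_a:=V_a/V_{a-1}$ to $W'_b:=V'_b/V'_{b-1}$. Thus a set $E$ of corners defines a network. A \emph{certificate} is a pair of flags with a set $E$ of corners whose network is nc-nonsingular.

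If $L$ is nc-nonsingular, the trivial flags with $E=\{(1,1,i)\mid i\in[k]\}$ form a certificate. Choose a certificate with $r+r'$ maximum and, subject to this, with $|E|$ minimum.

\begin{Clm}
The multigraph $E$ has no cycle. (Two parallel edges count as a cycle.)
\end{Clm}
\begin{proof}
Suppose that there is a cycle. Give weight $1$ to one of its edges and weight $0$ to all other edges of $E$, and apply Lemma~\ref{lem:Hungarian}. Refine the two flags by the preimages $V_{a,s}\leqslant V_a$ of $F_{a,s}$ and $V'_{b,s}\leqslant V'_b$ of $F'_{b,s}$. For $e=(a,b,i)\in E$, feasibility gives
\[
L_iV_{a,s}\leqslant V'_{b,s+w_e},\qquad L_iV_{a,s-1}\leqslant V'_{b,s+w_e-1}.
\]
So every edge of the leading network is a corner of the refined flags, and we obtain a new certificate.

By the maximality of $r+r'$, the flags have not changed. Hence each source $a$ has a single jump $s_a$, and each target $b$ has a single jump $s'_b$. An edge $e=(a,b,i)$ survives in the leading network only if $s'_b-s_a=w_e$. This cannot hold for all edges of the cycle, since the alternating sum of their weights is $\pm1$. Thus $|E|$ has decreased, which is a contradiction.
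\end{proof}

An nc-nonsingular network has no isolated vertex. So each component of $E$ has a leaf. Transposing the matrices and taking annihilators interchanges sources and targets, and preserves corners and nc-nonsingularity. We may therefore assume that the leaf is a source $a$. Let $e=(a,b,i)$ be its edge.

Choose a line $\ell\leqslant W_a$. Then $L_e\ell\neq0$, since otherwise $\ell$ alone would form a closed pair with $\dim U=1$ and $\dim U'=0$. Insert the preimages of $\ell$ and $L_e\ell$ into the two flags. This splits $a$ into vertices $a^-,a^+$ carrying $\ell$ and $W_a/\ell$. It splits $b$ into $b^-,b^+$ carrying $L_e\ell$ and $W'_b/L_e\ell$. Replace $e$ by $(a^-,b^-,i)$ and $(a^+,b^+,i)$, and redirect all other edges at $b$ to $b^+$. If $a^+$ or $b^+$ carries the zero space, delete it together with its edges.

All the resulting edges are corners. The new network is the disjoint union of the isomorphism $\ell\to L_e\ell$ and the quotient of the old network by $(\ell,L_e\ell)$. A closed pair of this quotient lifts to a closed pair of the old network, with both dimensions increased by one. Hence the new network is nc-nonsingular.

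By the maximality of $r+r'$, both $a^+$ and $b^+$ were deleted. By the minimality of $|E|$, there was no other edge at $b$. So every component of $E$ is a single edge, carrying an isomorphism between one-dimensional spaces. This is (\ref{eqn:matching}), and the proof is complete.

\subsection{Compression along flags}\label{subsec:compression}
Let $L$ be a coprime integer family. Fix $q\geq1$, and let $\Gamma:=(\ZZ/q\ZZ)^d$. Take a composition series of $\ZZ/q\ZZ$. The $d$-th powers of its terms filter $\Gamma$, with quotients of the form $\FF_p^d$ on which $L$ acts by reduction modulo $p$. By Lemma~\ref{lem:coprime}~(2), Theorem~\ref{thm:flag} applies to each quotient. Inserting the preimages of the flags, we obtain chains
\[
0=\Gamma_0<\cdots<\Gamma_n=\Gamma,\qquad0=\Gamma'_0<\cdots<\Gamma'_n=\Gamma,
\]
a permutation $\sigma$ of $[n]$, and a map $\kappa:[n]\to[k]$. For each $j$, the matrix $L_{\kappa(j)}$ maps $\Gamma_j$ into $\Gamma'_{\sigma(j)}$ and $\Gamma_{j-1}$ into $\Gamma'_{\sigma(j)-1}$, and it induces an isomorphism of the two quotients.

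Let $Y\subseteq\Gamma$, and let $t$ be an $n$-tuple of positive integers. Call a coset of $\Gamma_0$ \emph{good for $Y$} if its point lies in $Y$. Recursively, call a coset of $\Gamma_j$ good if it contains at least $t_j$ good cosets of $\Gamma_{j-1}$. Let $Y^*$ be the set of all $t$ for which $\Gamma$ itself is good. Define $Y^\dagger$ in the same way from the chain $\{\Gamma'_b\}$, using the threshold $t_{\sigma^{-1}(b)}$ at level $b$.

\begin{Lem}\label{lem:compression}
\begin{itemize}
\item[{\rm(1)}] $|Y^*|=|Y^\dagger|=|Y|$.
\item[{\rm(2)}] $Y_1^*\cap\cdots\cap Y_k^*\subseteq(L_1Y_1+\cdots+L_kY_k)^\dagger$ for all $Y_1,\ldots,Y_k\subseteq\Gamma$.
\end{itemize}
\end{Lem}
\begin{proof}
(1). Let $g_j(t_1,\ldots,t_j)$ be the number of good cosets of $\Gamma_j$. A coset containing exactly $m$ good cosets of $\Gamma_{j-1}$ is good for exactly $m$ values of $t_j$. Hence $\sum_{t_j}g_j=g_{j-1}$, and $|Y^*|=\sum_tg_n=g_0=|Y|$. The same count applies to $Y^\dagger$.

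(2). Fix $t$ in the left-hand side, and let $Z:=\sum_iL_iY_i$. Let $a_i(b)$ be the largest $a$ with $L_i\Gamma_a\leqslant\Gamma'_b$. It is nondecreasing in $b$. We prove the following by induction on $b$:
\begin{quote}
If $C_i$ is a coset of $\Gamma_{a_i(b)}$ that is good for $Y_i$, for each $i\in[k]$, then the coset $\sum_iL_iC_i+\Gamma'_b$ is good for $Z$.
\end{quote}
The case $b=n$ is the assertion. Note that a good coset contains a good coset at every lower level. For $b=0$, each $C_i$ contains a point of $Y_i$, and $L_iC_i$ is the image of this point. So the statement holds.

Let $b=\sigma(j)\geq1$ and $h:=\kappa(j)$. Then $a_h(b-1)=j-1$ and $a_h(b)\geq j$. Inside $C_h$, choose a good coset of $\Gamma_j$. Inside that coset, choose $t_j$ distinct good cosets of $\Gamma_{j-1}$. Their images under $L_h$ lie in distinct cosets of $\Gamma'_{b-1}$. For each $i\neq h$, choose one good coset of $\Gamma_{a_i(b-1)}$ inside $C_i$. By the induction hypothesis, these choices give $t_j$ distinct cosets of $\Gamma'_{b-1}$ that are good for $Z$. All of them lie in $\sum_iL_iC_i+\Gamma'_b$, as required.
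\end{proof}

The lemma lets us apply the continuous inequality separately for each $t$.

\begin{Prop}\label{prop:thick}
Let $L$ be a coprime integer family.
\begin{itemize}
\item[{\rm(1)}] $|L(A)|\geq|A|$ for every finite $A\subseteq\QQ^d$.
\item[{\rm(2)}] There is a finite set $B\subseteq\ZZ^d$ such that $|L(A+q\cdot B)|\geq H(L)|A|$ for every finite $A\subseteq\ZZ^d$ and every integer $q\geq1$.
\end{itemize}
\end{Prop}
\begin{proof}
(1). Scale $A$ into $\ZZ^d$, and choose $q$ so large that reduction modulo $q$ is injective on $A$. Apply Lemma~\ref{lem:compression} with all $Y_i$ equal to the image of $A$.

(2). Since $L(\ZZ^d)=\ZZ^d$, we can choose $B$ with $L([0,1]^d)\subseteq L(B)+[0,1)^d$. For $x\in\RR^d$, define
\begin{eqnarray*}
Y_x&:=&\{a\bmod q\mid a\in A,\ x-a\in q\cdot[0,1)^d\},\\
Z_x&:=&\{s\bmod q\mid s\in L(A),\ x-s\in q\cdot L([0,1]^d)\}.
\end{eqnarray*}
The elements $a$ in the definition of $Y_x$ are distinct modulo $q$. Hence $\int|Y_x|\,dx=q^d|A|$. Let $S_z$ be the part of $L(A)$ in the residue class $z\in\Gamma$. Then
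\[
\int|Z_x|\,dx=\sum_z\vol\big(S_z+q\cdot L([0,1]^d)\big)\leq q^d\sum_z|S_z+q\cdot L(B)|=q^d|L(A+q\cdot B)|.
\]

For each $t$, let $\Omega_t:=\{x\mid t\in Y_x^*\}$ and $\Omega'_t:=\{x\mid t\in Z_x^\dagger\}$. These are bounded Borel sets. If $x=\sum_iL_ix_i$, then $\sum_iL_iY_{x_i}\subseteq Z_x$. So Lemma~\ref{lem:compression}~(2) gives $L(\Omega_t)\subseteq\Omega'_t$. Applying (\ref{eqn:H}) to the compact subsets of $\Omega_t$, we obtain $\vol\Omega'_t\geq H(L)\vol\Omega_t$. Sum over $t$. By Lemma~\ref{lem:compression}~(1), the result is $\int|Z_x|\,dx\geq H(L)\int|Y_x|\,dx$.
\end{proof}

\subsection{Sets with small sums}
For the rest of Section~\ref{sec:main}, let $L$ be an irreducible and coprime integer family. If $d=1$ and only one $L_i$ is nonzero, then $L_i=\pm1$ and Theorem~\ref{thm:main} is trivial. We exclude this case. Then $k\geq2$ and
\begin{equation}\label{eqn:redundant}
L_{\hat\jmath}(\QQ^d)=\QQ^d\qquad(j\in[k]).
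\end{equation}
This is clear for $d=1$. For $d\geq2$, suppose that the left-hand side lies in a hyperplane $U'$. Any $(d-1)$-dimensional subspace $U$ of $L_j^{-1}(U')$ satisfies $L(U)\leqslant U'$, which contradicts irreducibility.

\subsubsection{Entropy}\label{subsub:entropy}
Since all the $L_i$ may be singular, we cannot apply the Pl\"unnecke--Ruzsa inequality to a single summand. The next lemma shows that any $k-1$ summands together are large enough.

\begin{Lem}\label{lem:entropy}
Let $X$ be a finitely supported random variable in $\QQ^d$, and let $X_1,\ldots,X_k$ be independent copies of it. Put $Z:=\sum_iL_iX_i$, $Z_{\hat\jmath}:=\sum_{i\neq j}L_iX_i$, and $\delta:=\Ent(Z)-\Ent(X)$. Then $\delta\geq0$, and
\[
\Ent(Z_{\hat\jmath})\geq\Ent(X)-d\delta\qquad(j\in[k]).
\]
\end{Lem}
\begin{proof}
For a finitely supported random variable $Y$ and $U\leqslant\QQ^d$, let $Y/U$ denote the image of $Y$ in $\QQ^d/U$. For $\mu\geq0$, consider the function
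\[
U\mapsto\Ent(Y/U)+\mu\dim U.
\]
It takes finitely many values. It is submodular, because $Y/U$ and $Y/U'$ together determine $Y/(U\cap U')$, and each of them determines $Y/(U+U')$. So it has a largest minimizer $Y[\mu]$. The minimum value is a piecewise linear function of $\mu$, with slope $\dim Y[\mu]$ away from the breakpoints. It equals $0$ at $\mu=0$ and $\Ent(Y)$ for large $\mu$. Therefore
\begin{equation}\label{eqn:integral}
\Ent(Y)=\int_0^\infty\dim Y[\mu]\,d\mu.
\end{equation}

\begin{Clm}
If $Y=MX+W$, where $M$ is a rational matrix and $W$ is independent of $X$, then $M(X[\mu])\leqslant Y[\mu]$.
\end{Clm}
Let $U:=X[\mu]$, $U':=Y[\mu]$, $U_0:=U\cap M^{-1}(U')$, and $U'':=U'+MU$. The pair $(X/U,W)$ determines $Y/U''$. Given this pair, $Y/U'$ and $X/U_0$ determine each other. Hence
\begin{eqnarray*}
\Ent(Y/U')-\Ent(Y/U'')&=&\Ent(Y/U'\mid Y/U'')\ \geq\ \Ent(Y/U'\mid X/U,W)\\
&=&\Ent(X/U_0)-\Ent(X/U)\\
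&\geq&\mu(\dim U-\dim U_0)\ =\ \mu(\dim U''-\dim U').
\end{eqnarray*}
The last inequality holds because $U$ is a minimizer for $X$. Thus $U''$ is a minimizer for $Y$, and $U''=U'$. This proves the claim.

Let $\mu_0$ be the measure of $\{\mu\mid\dim X[\mu]=d\}$, and let $\mu_1$ be the measure of $\{\mu\mid0<\dim X[\mu]<d\}$. By the claim, $L(X[\mu])\leqslant Z[\mu]$. Irreducibility and (\ref{eqn:integral}) then give $\delta\geq\mu_1\geq0$. By the claim and (\ref{eqn:redundant}), $Z_{\hat\jmath}[\mu]=\QQ^d$ whenever $X[\mu]=\QQ^d$. So $\Ent(Z_{\hat\jmath})\geq d\mu_0$. Since $\Ent(X)\leq d(\mu_0+\mu_1)$, the lemma follows.
\end{proof}

If $X$ is uniform on a finite nonempty set $A$, then $\delta\leq\log(|L(A)|/|A|)$. Consequently,
\begin{equation}\label{eqn:omit}
|L(A)|\lesssim|A|\quad\Longrightarrow\quad|L_{\hat\jmath}(A)|\gtrsim|A|\qquad(j\in[k]).
\end{equation}

\subsubsection{Structure}
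\begin{Lem}\label{lem:doubling}
If $A\subseteq\QQ^d$ is finite and nonempty and $|L(A)|\leq H(L)|A|$, then $|A+A|\lesssim|A|$.
\end{Lem}
\begin{proof}
Apply Lemma~\ref{lem:entropy} with $X$ uniform on $A$, so that $\delta=O(1)$. Let $X'$, $X'_i$, and $Z'=\sum_iL_iX'_i$ be further independent copies. Repeated use of (\ref{eqn:KV}) gives
\[
\Ent(Z+Z')-\Ent(Z)\leq\sum_j\big(\Ent(Z_{\hat\jmath}+L_jX'_j)-\Ent(Z_{\hat\jmath})\big)\leq k(d+1)\delta.
\]
The first assertion of Lemma~\ref{lem:entropy}, applied to $X+X'$, yields
\[
\Ent(X+X')\leq\Ent(Z+Z')\leq\log|A|+O(1).
\]
Two independent copies of a random variable $Y$ coincide with probability at least $\exp(-\Ent(Y))$. Hence $a_1+a_2=a_3+a_4$ has $\gtrsim|A|^3$ solutions in $A$. By Theorem~\ref{thm:tools}~(3), there is $A_0\subseteq A$ with $|A_0|\gtrsim|A|$ and $|A_0+A_0|\lesssim|A_0|$.

Apply Lemma~\ref{lem:fiber} to the map $(x_i)\mapsto\sum_iL_ix_i$ and the Cartesian powers $(mA_0-mA_0)^k$ and $A_0^k$. With Theorem~\ref{thm:tools}~(1), we obtain for each fixed $m$
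\begin{equation}\label{eqn:iterated}
|L(mA_0-mA_0)|\lesssim|L(A_0)|\lesssim|A|.
\end{equation}
By (\ref{eqn:omit}) for $A_0$, we have $|L_jA+L_{\hat\jmath}(A_0)|\leq|L(A)|\lesssim|L_{\hat\jmath}(A_0)|$. So Ruzsa covering gives $L_jA\prec L(A_0-A_0)$ for each $j$. Adding two copies of each of these relations, we obtain $L(A+A)\prec L(2kA_0-2kA_0)$. Now (\ref{eqn:iterated}) and Proposition~\ref{prop:thick}~(1) give $|A+A|\leq|L(A+A)|\lesssim|A|$.
\end{proof}

Next we show that, after a symmetry of $L$, the set $A$ absorbs a large box. Let $I_N:=\{0,1,\ldots,N-1\}^d$.

\begin{Prop}\label{prop:structure}
There is a constant $C$, depending only on $L$, with the following property. Let $A\subseteq\QQ^d$ be finite, with $|A|\geq2$ and $|L(A)|\leq H(L)|A|$. Then there are $\tilde A\subseteq\ZZ^d$ and positive integers $\lambda$ and $N\geq|A|^{1/C}$ such that
\[
|\tilde A|=|A|,\qquad|L(\tilde A)|=|L(A)|,\qquad|\tilde A+\lambda\cdot I_N|\leq C|A|.
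\]
\end{Prop}
\begin{proof}
Let $G:=A-A$ and $G':=L(G)$. Lemma~\ref{lem:doubling} and Theorem~\ref{thm:tools}~(1),(2) give $mG\prec G$ for each fixed $m$. Since $|G+m\cdot A|\lesssim|m\cdot A|$, they also give $G\prec m\cdot G$. As in (\ref{eqn:iterated}), we have $|mG'|\lesssim|A|$ for each fixed $m$.

By Theorem~\ref{thm:FR}~(c), we can fix $m$ and integer matrices $T_i$, depending only on $L$, such that $M:=\sum_iL_i\otimes T_i$ is nonsingular. View $M$ as a map on $(\QQ^d)^m$. Let $\Psi_{ab}$ $(a,b\in[m])$ be the $d\times d$ blocks of $M^{-1}$. Let $R$ be the unital $\QQ$-algebra generated by all the products $\Psi_{ab}L_i$.

The set $M(A^m)$ has $|A|^m$ elements, and it lies in a translate of $(m'G')^m$ for some $m'=O(1)$. So $|(G')^m+M(A^m)|\lesssim|M(A^m)|$. Ruzsa covering gives $(G')^m\prec M(G^m)$, that is, $M^{-1}((G')^m)\prec G^m$. Since $0\in G'$, it follows that $\Psi_{ab}G'\prec G$, and hence $\Psi_{ab}L_iG\prec G$. The relation $rG\prec G$ is preserved under sums, products, and rational multiples of $r$. Therefore
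\begin{equation}\label{eqn:R}
rG\prec G\qquad(r\in R),
\end{equation}
with a constant depending only on $L$ and $r$.

The $R$-module $\QQ^d$ is simple. Indeed, if $U$ is a submodule, then $M^{-1}(L(U)^m)\leqslant U^m$. So $\dim L(U)\leq\dim U$, and $U$ is $0$ or $\QQ^d$. The module is also faithful. By Wedderburn's theorem, $R$ is a direct sum of left ideals isomorphic to $\QQ^d$. Fix $R$-linear maps $\iota_1,\ldots,\iota_s:\QQ^d\to R$ whose images span $R$. They depend only on $L$.

Apply Theorem~\ref{thm:tools}~(4) to $A$. Let $N$ be the longest side length of the progression, and let $v\neq0$ be the corresponding step. Then $N\geq|A|^{1/O(1)}$. The set $J:=\{0,v,\ldots,(N-1)v\}$ satisfies $|A+J|\lesssim|A|$, so $J\prec G$. Since $1\in R$, the map
\[
\varphi:u\mapsto\iota_l(u)v
\]
is nonzero for some $l$. It commutes with $R$, so it is invertible by Schur's lemma. By (\ref{eqn:R}),
\[
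\varphi(I_N)=\iota_l(e_1)J+\cdots+\iota_l(e_d)J\prec dG\prec G.
\]
Thus $|A+\varphi(I_N)|\lesssim|A|$.

Finally, $\sum_iL_iu_i=0$ holds if and only if $\sum_i\Psi_{ab}L_iu_i=0$ for all $a,b$. Since $\varphi$ is invertible and commutes with each $\Psi_{ab}L_i$, this is equivalent to $\sum_iL_i\varphi u_i=0$. Hence $|L(\varphi^{-1}A)|=|L(A)|$. Take $\tilde A:=\lambda\cdot\varphi^{-1}A$, where $\lambda$ clears the denominators.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proof}
It remains to prove the lower bound. Let $A$ be large, and suppose that $|L(A)|\leq H(L)|A|$. By Proposition~\ref{prop:structure} and Lemma~\ref{lem:doubling}, we may assume that $A\subseteq\ZZ^d$ and
\[
|A+A|\lesssim|A|,\qquad|A+\lambda\cdot I_N|\lesssim|A|,\qquad N\geq|A|^{1/C}.
\]
Let $B$ be as in Proposition~\ref{prop:thick}~(2). Fix $\tau\in(0,1)$. For $|A|$ large in terms of $\tau$, we will find $A'\subseteq A$ and $q\geq1$ with
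\begin{equation}\label{eqn:goal}
|A\setminus A'|\lesssim\tau|A|,\qquad|L(A'+q\cdot B)\setminus L(A)|\lesssim\tau|A|.
\end{equation}
The implied constants do not depend on $\tau$. Proposition~\ref{prop:thick}~(2), applied to $A'$, then gives $|L(A)|\geq H(L)|A|-O(\tau|A|)$, which proves the theorem.

\subsubsection{Almost periods}
Let $G:=A-A$, and let $f$ be the indicator function of $A$. Write $\ee(s):=\exp(2\pi\sqrt{-1}\,s)$ and $\hat u(\theta):=\sum_xu(x)\ee(-\theta\cdot x)$ for $\theta\in(\RR/\ZZ)^d$. For $x\in\ZZ^d$, define
\[
\|x\|:=\frac1{|A|}\sup_\theta|\hat f(\theta)|\,|1-\ee(\theta\cdot x)|.
\]
This function is symmetric and subadditive.

\begin{Lem}\label{lem:periods}
For each $\delta>0$ there is a number $m(\delta)$, depending only on $L$ and $\delta$, with the following property. Each of the sets $A$ and $\lambda\cdot I_N$ can be partitioned into at most $m(\delta)$ classes, such that $\|x-y\|\leq\delta$ whenever $x,y$ are in the same class.
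\end{Lem}
\begin{proof}
Let $E$ be one of the two sets, so that $|E+A|\lesssim|A|$. Consider the operator $u\mapsto u*f$ from $\ell^2(E+A)$ to $\ell^2(\ZZ^d)$. Its operator norm is at most $|A|$, and its squared Hilbert--Schmidt norm is $|E+A||A|\lesssim|A|^2$. So, for $\rho>0$, only $O(\rho^{-2})$ of its singular values exceed $\rho|A|$.

For $x\in E$, the function $F_x:=(f*f)(\cdot-x)$ is the image of $f(\cdot-x)$, which has norm $|A|^{1/2}$. Thus every $F_x$ is within $\rho|A|^{3/2}$ of one ball of radius $|A|^{3/2}$ in a subspace of dimension $O(\rho^{-2})$. We can therefore partition $E$ into a number of classes depending only on $L$ and $\rho$, so that $\|F_x-F_y\|_2\leq3\rho|A|^{3/2}$ within each class.

The function $F_x-F_y$ is supported on $O(|A|)$ points. By the Cauchy--Schwarz inequality,
\[
|\hat f(\theta)|^2\,|1-\ee(\theta\cdot(x-y))|\leq\|F_x-F_y\|_1\lesssim\rho|A|^2.
\]
Since $|1-\ee(s)|^2\leq2|1-\ee(s)|$, we obtain $\|x-y\|\lesssim\sqrt\rho$. Take $\rho$ small.
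\end{proof}

We also need a bound on fibers. Apply the first inequality of Lemma~\ref{lem:fiber} to $A^{k-1}$ and $G^{k-1}$, and use (\ref{eqn:omit}). For every $j$ and $z$, we obtain
\begin{equation}\label{eqn:fibers}
\Big|\Big\{(x_i)_{i\neq j}\in G^{k-1}\ \Big|\ \sum_{i\neq j}L_ix_i=z\Big\}\Big|\leq\frac{|A+G|^{k-1}}{|L_{\hat\jmath}(A)|}\lesssim|A|^{k-2}.
\end{equation}

\subsubsection{Choice of scales}
For $\alpha\in(0,1]$, we make the following construction. Put
\[
\delta:=\tau\alpha,\qquad\eta:=\frac{\tau^k}{2H(L)\,m(\delta)^k},\qquad\delta':=\min\{\delta,\tau\eta\}.
\]
Let $A_1$ and $A_2$ be largest classes of $A$ in Lemma~\ref{lem:periods}, for $\delta$ and $\delta'$ respectively. Let
\[
\mathcal K:=\Big\{(h_1,\ldots,h_k)\in(A_1-A_1)^k\ \Big|\ \sum_iL_ih_i=0\Big\}.
\]
Take a largest fiber of $A_1^k$ over $L(A)$, and subtract one of its elements from all of them. This shows that
\begin{equation}\label{eqn:K}
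|\mathcal K|\geq\frac{|A_1|^k}{|L(A)|}\geq\frac{|A|^{k-1}}{H(L)\,m(\delta)^k}.
\end{equation}
Let $h$ be uniform on $\mathcal K$, and let $\nu_i$ be the distribution of $h_i$. Let $\beta$ be the uniform distribution on $A_2-a_0$ for some $a_0\in A_2$. Then $\nu_i$ is supported on $\{\|x\|\leq\delta\}$, and $\beta$ on $\{\|x\|\leq\delta'\}$.

By (\ref{eqn:fibers}) and (\ref{eqn:K}), we have $\|\nu_i\|_\infty\lesssim m(\delta)^k/|A|$. Also $\|\beta\|_\infty\leq m(\delta')/|A|$. So there is a number $\alpha^+\in(0,\alpha)$, depending only on $L,\tau,\alpha$, such that
\begin{equation}\label{eqn:alpha+}
(\alpha^+)^2\,|A|\,\|\nu_i-\beta\|_2^2\leq\tau^2\qquad(i\in[k]).
\end{equation}

Consider the sequence $\alpha_0:=1$, $\alpha_{j+1}:=\alpha_j^+$. By Parseval's identity, $\int|\hat f|^2=|A|$. Hence some $\alpha=\alpha_j$ with $j<\lceil\tau^{-2}\rceil$ satisfies
\begin{equation}\label{eqn:gap}
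\int_{\alpha^+|A|<|\hat f|\leq\alpha|A|}|\hat f|^2\leq\tau^2|A|.
\end{equation}
Fix this $\alpha$ and the corresponding objects. Note that $\alpha$ belongs to a finite set that does not depend on $A$. Define $g:=f*\beta$.

\begin{Lem}\label{lem:close}
$\|f*\nu_i-g\|_2^2\leq9\tau^2|A|$ for every $i\in[k]$.
\end{Lem}
\begin{proof}
The left-hand side is $\int|\hat f|^2|\hat\nu_i-\hat\beta|^2$. Where $|\hat f(\theta)|>\alpha|A|$, we have $|1-\ee(\theta\cdot x)|\leq\delta/\alpha=\tau$ on the supports of $\nu_i$ and $\beta$. So $|\hat\nu_i-\hat\beta|\leq2\tau$ there, and this region contributes at most $4\tau^2|A|$. The region in (\ref{eqn:gap}) contributes at most $4\tau^2|A|$. The region $|\hat f|\leq\alpha^+|A|$ contributes at most $\tau^2|A|$, by (\ref{eqn:alpha+}).
\end{proof}

\subsubsection{Removing the thickening}
Let $E:=\{x\in A+G\mid g(x)<\tau\}$, so that $|E|\lesssim|A|$. By Lemma~\ref{lem:close},
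\[
\sum_{a\in A}\Pr[a+h_i\in E]=\sum_{x\in E}(f*\nu_i)(x)\leq\tau|E|+3\tau\sqrt{|A||E|}\lesssim\tau|A|.
\]
Let $A'$ be the set of all $a\in A$ such that $\Pr[a+h_i\in E]\leq1/(2k)$ for every $i$. Markov's inequality gives the first part of (\ref{eqn:goal}).

For finitely supported functions $u_1,\ldots,u_k$ on $\ZZ^d$, define
\[
r[u_1,\ldots,u_k](z):=\sum_{L_1x_1+\cdots+L_kx_k=z}u_1(x_1)\cdots u_k(x_k).
\]
Let $z=\sum_iL_ia_i$ with all $a_i\in A'$. For at least half of the tuples $h\in\mathcal K$, we have $g(a_i+h_i)\geq\tau$ for all $i$. By (\ref{eqn:K}),
\begin{equation}\label{eqn:popular}
r[g,\ldots,g](z)\geq\tfrac12\tau^k|\mathcal K|\geq\eta|A|^{k-1}\qquad(z\in L(A')).
\end{equation}

Next we choose $q$. Let $\delta'':=\delta'/(1+\max_{b\in B}\|b\|_1)$, and partition $\lambda\cdot I_N$ by Lemma~\ref{lem:periods} for $\delta''$. Color each $j\in\{0,\ldots,N-1\}$ by the classes of $j\lambda e_1,\ldots,j\lambda e_d$. If $|A|$ is large in terms of $\tau$, then $N>m(\delta'')^d$, and two numbers $j<j'$ have the same color. Put $q:=(j'-j)\lambda$. By subadditivity, $\|qb\|\leq\delta'$ for all $b\in B$.

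Fix $b_1,\ldots,b_k\in B$, and let $g_i:=g(\cdot-qb_i)$. Each $g_i$ is an average of translates of $f$ by vectors $x$ with $\|x\|\leq2\delta'$. Hence $\|\hat f-\hat g_i\|_\infty\leq2\delta'|A|$. We claim that
\begin{equation}\label{eqn:L2}
\big\|r[f,\ldots,f]-r[g_1,\ldots,g_k]\big\|_2\lesssim\delta'|A|^{k-1/2}.
\end{equation}

To see this, replace $f$ by $g_j$ in one position at a time. The Fourier transform of $r[u_1,\ldots,u_k]$ is $\prod_i\hat u_i(L_i^\top\theta)$. By Parseval's identity, the $j$-th replacement changes the function by at most $2\delta'|A|\,\|r_j\|_2$ in $\ell^2$. Here
\[
r_j(z):=\sum_{\sum_{i\neq j}L_ix_i=z}\ \prod_{i\neq j}u_i(x_i),\qquad u_i\in\{f,g_i\}.
\]
Each $u_i$ is an average of translates of $f$, and $A$ lies in a translate of $G$. So $\|r_j\|_1=|A|^{k-1}$, and $\|r_j\|_\infty\lesssim|A|^{k-2}$ by (\ref{eqn:fibers}). Thus $\|r_j\|_2\lesssim|A|^{k-3/2}$, which proves (\ref{eqn:L2}).

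Now let $z$ be a point of $L(A')+q\sum_iL_ib_i$ outside $L(A)$. Then $r[f,\ldots,f](z)=0$, while $r[g_1,\ldots,g_k](z)\geq\eta|A|^{k-1}$ by (\ref{eqn:popular}). By (\ref{eqn:L2}), the number of such points is $\lesssim(\delta'/\eta)^2|A|\leq\tau^2|A|$. There are $|B|^k=O(1)$ choices of $b_1,\ldots,b_k$. This gives the second part of (\ref{eqn:goal}), and completes the proof of Theorem~\ref{thm:main}.

\begin{Rem}
The Brunn--Minkowski inequality gives $H(L)\geq c(L)$, so Theorem~\ref{thm:main} contains (\ref{eqn:Bukh}). Our proof gives no useful rate for the $o(|A|)$ term, so it does not contain the error bounds of~\cite{CL1,Yan2} for the constant $c(L)$. We do not treat reducible families. We also do not give a closed formula for $H(L)$ in general. The theorem shows that evaluating the optimal constant is purely a question about volumes in $\RR^d$.
\end{Rem}

\section{Applications}\label{sec:app}
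We evaluate $H(L)$ for two kinds of families that are not pre-commuting.

\subsection{Quaternionic dilates}
Let $\DD$ be a totally definite quaternion algebra over a totally real number field $F$. Then $\DD\otimes_\QQ\RR$ is a product of copies of the real quaternions $\HH$, one for each real embedding $v$ of $F$. Let $|\lambda|_v$ be the Euclidean norm of $\lambda\in\DD$ in the copy indexed by $v$.

\begin{Thm}\label{thm:quaternion}
Suppose that $\lambda_1=1,\lambda_2,\ldots,\lambda_k$ lie in an order of $\DD$ and generate $\DD$ as a $\QQ$-algebra. Then
\[
\lim_{n\to\infty}\ \min_{A\subseteq\DD,\ |A|=n}\frac{|\lambda_1\cdot A+\cdots+\lambda_k\cdot A|}{n}=\prod_v\Big(\sum_{i=1}^k|\lambda_i|_v\Big)^4.
\]
\end{Thm}

The continuous estimate uses the symmetrization argument of~\cite{KP1,CL2}, which does not need commutativity.

\begin{Lem}\label{lem:blocks}
Let $\RR^d=V_1\oplus\cdots\oplus V_s$, where each $V_b$ is a Euclidean space. Suppose that each $L_i$ acts on each $V_b$ as an isometry multiplied by a scalar $\rho_{ib}\geq0$. Then $H(L)=\prod_b(\sum_i\rho_{ib})^{\dim V_b}$.
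\end{Lem}
\begin{proof}
A product of balls attains this value. For the lower bound, fix $b$ and a compact set $\Omega$. Let $\Omega^\sharp$ be obtained by replacing each nonempty fiber of $\Omega$ parallel to $V_b$ by the centered closed ball of the same volume. This set is compact, and it has the same volume as $\Omega$. The Brunn--Minkowski inequality in the fibers gives $L(\Omega^\sharp)\subseteq L(\Omega)^\sharp$.

After doing this for every $b$, we may assume that $\Omega$ is invariant under the orthogonal group of each $V_b$. Then $L_i\Omega=S_i\Omega$, where $S_i$ acts on $V_b$ as the scalar $\rho_{ib}$. Hence $L(\Omega)\supseteq(\sum_iS_i)\Omega$, which gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quaternion}]
Let $L_i$ be left multiplication by $\lambda_i$, written in a $\ZZ$-basis of the order. Since $L_1$ is the identity, $L$ is coprime by Lemma~\ref{lem:coprime}~(2). A subspace with $\dim L(U)\leq\dim U$ is invariant under every $L_i$, so it is a left ideal of the division algebra $\DD$. Thus $L$ is irreducible. Apply Theorem~\ref{thm:main} and Lemma~\ref{lem:blocks}.
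\end{proof}

If $\DD\subseteq\HH$, the same limit holds for $A\subseteq\HH$. Indeed, a generic left $\DD$-linear map from the span of $A$ to $\DD$ is injective on $A$ and does not enlarge the sumset. For $F=\QQ(\sqrt2)$ and $(\lambda_1,\lambda_2,\lambda_3)=(1,(1+\sqrt2)\mathbf{i},\mathbf{j})$, the two sums in the product are $3+\sqrt2$ and $1+\sqrt2$. Therefore
\[
|A+(1+\sqrt2)\mathbf{i}\cdot A+\mathbf{j}\cdot A|\geq(5+4\sqrt2)^4|A|-o(|A|)\qquad(A\subseteq\HH),
\]
and the constant is best possible. All three determinants have absolute value $1$, so (\ref{eqn:Bukh}) gives only $3^8$.

\subsection{Skew-symmetric matrices}
Let $L_ix:=e_i\times x$ for $i=1,2,3$, where $\times$ is the cross product. This is the standard family whose rank and nc-rank differ. Every linear combination of the $L_i$ is singular.

\begin{Thm}\label{thm:skew}
For this family, $\min\{|L(A)|\mid A\subseteq\ZZ^3,\ |A|=n\}=(8+o(1))n$.
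\end{Thm}
\begin{proof}
Over any field, $L$ maps the line spanned by $u\neq0$ onto the plane $u^\perp$. Distinct lines give distinct planes, so $L$ maps every plane onto the whole space. Thus $L$ is irreducible, and it is coprime by Lemma~\ref{lem:coprime}~(2). By Theorem~\ref{thm:main}, it suffices to show that $H(L)=8$.

The cube $[-1,1]^3$ is mapped onto $[-2,2]^3$, so $H(L)\leq8$. For the converse, let $\Omega$ be compact and nonempty. The set $L_i\Omega\subseteq e_i^\perp$ is congruent to the orthogonal projection of $\Omega$ onto $e_i^\perp$. Let $s_i$ be its area. The orthogonal projections onto the three planes $e_i^\perp$, each taken with weight $1/2$, sum to the identity. Barthe's reverse Brascamp--Lieb inequality~\cite{Barthe}, applied to indicator functions, therefore gives
\[
\vol\Big(\sum_i\tfrac12\cdot L_i\Omega\Big)\geq(s_1s_2s_3)^{1/2}.
\]
The Loomis--Whitney inequality~\cite{LW} says that $(s_1s_2s_3)^{1/2}\geq\vol\Omega$. Hence $\vol L(\Omega)\geq8\vol\Omega$.
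\end{proof}

\begin{thebibliography}{99}
\bibitem{Barthe} F.~Barthe. On a reverse form of the Brascamp--Lieb inequality. \emph{Invent. Math.}, 134:335--361, 1998.
\bibitem{Bukh} B.~Bukh. Sums of dilates. \emph{Combin. Probab. Comput.}, 17:627--639, 2008.
\bibitem{CL1} D.~Conlon and J.~Lim. Sums of linear transformations. arXiv:2203.09827, 2022.
\bibitem{CL2} D.~Conlon and J.~Lim. Sums of algebraic dilates. arXiv:2508.18586, 2025.
\bibitem{CrootSisask} E.~Croot and O.~Sisask. A probabilistic technique for finding almost-periods of convolutions. \emph{Geom. Funct. Anal.}, 20:1367--1396, 2010.
\bibitem{DvirShpilka} Z.~Dvir and A.~Shpilka. Towards dimension expanders over finite fields. \emph{Combinatorica}, 31:305--320, 2011.
\bibitem{FRR} B.~Felszeghy, B.~R\'ath, and L.~R\'onyai. The lex game and some applications. \emph{J. Symbolic Comput.}, 41:663--681, 2006.
\bibitem{FR} M.~Fortin and C.~Reutenauer. Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank. \emph{S\'em. Lothar. Combin.}, 52:B52f, 2004.
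\bibitem{Friedman} J.~Friedman. Sheaves on graphs, their homological invariants, and a proof of the Hanna Neumann conjecture. \emph{Mem. Amer. Math. Soc.}, 233, 2015.
\bibitem{Green} B.~Green. A Szemer\'edi-type regularity lemma in abelian groups, with applications. \emph{Geom. Funct. Anal.}, 15:340--376, 2005.
\bibitem{Hirai} H.~Hirai. Computing the degree of determinants via discrete convex optimization on Euclidean buildings. \emph{SIAM J. Appl. Algebra Geom.}, 3:523--557, 2019.
\bibitem{HiraiIkeda} H.~Hirai and M.~Ikeda. A cost-scaling algorithm for computing the degree of determinants. \emph{Comput. Complexity}, 31, 2022.
\bibitem{HIOS} H.~Hirai, Y.~Iwamasa, T.~Oki, and T.~Soma. Algebraic combinatorial optimization on the degree of determinants of noncommutative symbolic matrices. arXiv preprint, 2023.
\bibitem{IQS} G.~Ivanyos, Y.~Qiao, and K.~V. Subrahmanyam. Non-commutative Edmonds' problem and matrix semi-invariants. \emph{Comput. Complexity}, 26:717--763, 2017.
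\bibitem{IOS} Y.~Iwamasa, T.~Oki, and T.~Soma. Algorithmic aspects of semistability of quiver representations. arXiv:2407.06493, 2024.
\bibitem{KV} V.~A. Kaimanovich and A.~M. Vershik. Random walks on discrete groups: boundary and entropy. \emph{Ann. Probab.}, 11:457--490, 1983.
\bibitem{KP1} D.~Krachun and F.~Petrov. On the size of $A+\lambda A$ for algebraic $\lambda$. \emph{Mosc. J. Comb. Number Theory}, 12, 2023.
\bibitem{KP2} D.~Krachun and F.~Petrov. Tight lower bound on $|A+\lambda A|$ for algebraic integer $\lambda$. arXiv preprint, 2023.
\bibitem{LW} L.~H. Loomis and H.~Whitney. An inequality related to the isoperimetric inequality. \emph{Bull. Amer. Math. Soc.}, 55:961--962, 1949.
\bibitem{LJM} A.~Lopez Bruch, Y.~Jing, and A.~Mudgal. Brunn--Minkowski type estimates for certain discrete sumsets. arXiv:2409.05638, 2024.
\bibitem{Shao} X.~Shao. On an almost all version of the Balog--Szemer\'edi--Gowers theorem. \emph{Discrete Anal.}, 2019.
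\bibitem{TV} T.~Tao and V.~Vu. \emph{Additive Combinatorics}. Cambridge University Press, 2006.
\bibitem{Weist} T.~Weist. Localization in quiver moduli spaces. \emph{Represent. Theory}, 17:382--425, 2013.
\bibitem{Yan1} X.-H. Yan. Error terms for sums of two linear transformations. arXiv:2610.39235, 2026.
\bibitem{Yan2} X.-H. Yan. Sums of several linear transformations. arXiv:2612.05519, 2026.
\end{thebibliography}

\end{document}
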